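\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,xspace,hyperref}
\theoremstyle{plain}
\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CS}{2^{\NN}}
\newcommand{\FANF}{\textrm{FAN}\ensuremath{_{\mathrm{full}}}\xspace}
\newcommand{\FAND}{\textrm{FAN}\ensuremath{_{\Delta}}\xspace}
\newcommand{\FANP}{\textrm{FAN}\ensuremath{_{\Pi^{0}_{1}}}\xspace}
\newcommand{\FANc}{\textrm{FAN}\ensuremath{_{c}}\xspace}
\newcommand{\ext}[1]{\llbracket #1 \rrbracket}
\newcommand{\Off}{\mathrm{Off}}

\begin{document}
\title{Separating the Fan Theorems by Neglecting Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lubarsky and Diener proved that, over IZF, the fan theorems for
decidable bars, $c$-bars, $\Pi^0_1$-bars and arbitrary bars are
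strictly increasing in strength, and that even the first is
unprovable. We give a short proof. Each of our four models is the
ordinary Heyting-valued model over the open sets of an explicit
space, taken modulo a $\sigma$-ideal. No generic sets or ultrapowers
are needed, and IZF holds automatically.
\\ {\bf keywords:} fan theorems, Heyting-valued models,
$\sigma$-ideals, independence
\\ {\bf MSC:} 03C90, 03E70, 03F50, 03F60
\end{abstract}

\section{Introduction}

We begin with notation. Write $\CS$ for Cantor space, $2^*$ for the
set of finite binary sequences, and $2^{<n}$ and $2^{\geq n}$ for
those of length less than $n$ and at least $n$. The initial segment
of $\alpha$ of length $n$ is $\overline{\alpha}n$, and
$u \sqsubseteq s$ says that $u$ is an initial segment of the finite
or infinite sequence $s$. Say that $\alpha \in \CS$ {\bf meets}
$B \subseteq 2^*$ if $\overline{\alpha}n \in B$ for some $n$. The set
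$B$ is a {\bf bar} if every $\alpha$ meets it, and is {\bf uniform} if
\[ \exists n \; \forall \alpha \in \CS \; \exists m \leq n \;
(\overline{\alpha}m \in B). \]

A subset $S$ of a set $J$ is {\bf decidable} if
$\forall j \in J \, (j \in S \vee j \notin S)$. A bar $C$ is a
{\bf $c$-bar} if it is induced by a decidable $C' \subseteq 2^*$,
in the sense that
\[ u \in C \iff \forall w \sqsupseteq u \; (w \in C'), \]
and a bar $B$ is a {\bf $\Pi^0_1$-bar} if, for some decidable
$S \subseteq 2^* \times \NN$,
\[ u \in B \iff \forall n \; (u,n) \in S. \]
Each class of bars has its fan theorem.
\begin{quote}
\begin{tabular}{ll}
\FAND: & All decidable bars are uniform. \\
\FANc: & All $c$-bars are uniform. \\
\FANP: & All $\Pi^0_1$-bars are uniform. \\
\FANF: & All bars are uniform.
\end{tabular}
\end{quote}
These principles measure the strength of compactness and uniform
continuity theorems in constructive analysis \cite{JR,Ber06,DL}; see
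\cite{Die} for a survey. It is easy to see that
\[ \FANF \implies \FANP \implies \FANc \implies \FAND. \]
The following is known about the converses.

\begin{itemize}
\item Kleene's infinite computable tree without a computable path
refutes \FAND in recursive realizability. So \FAND is not a theorem
of IZF, intuitionistic Zermelo--Fraenkel set theory (see \cite{Bee}).

\item Fourman and Hyland \cite{FH} showed that \FANF holds in all
topological models, but not over the Heyting algebra of coperfect
open subsets of the unit square.

\item Berger \cite{Ber10} separated \FAND from \FANc over a weak base
theory.

\item Lubarsky and Diener \cite{LD} proved the full result: IZF does
not prove \FAND, and none of the three implications reverses over
IZF. They use Kripke models built in forcing extensions, three of
them with ultrapowers as well. For each of those three, IZF is
verified through a special forcing relation and its truth lemma.
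They also show that the Fourman--Hyland model satisfies \FANP.

\item Lubarsky \cite{Lub} later reproved one of the separations by
combining realizability with Heyting-valued and Kripke models.
\end{itemize}

Our purpose is to prove all four parts of the Lubarsky--Diener
theorem more simply. We use nothing but Heyting-valued models, so no
axiom of set theory has to be checked. Two small gains come with
this. It is asked in \cite{LD} whether a Heyting algebra satisfying
\FAND must satisfy \FANc, and likewise for \FANc and \FANP; both
answers are no. Also, our counter-example to \FANP, unlike theirs, is
closed under extensions. So \FANc does not even imply the monotone
form of \FANP, which is the one used in \cite{DL,Kaw}.

The method is to take the open sets of a space and to disregard
certain small sets of points. If each path avoids a given set of
nodes only at a small set of points, the model takes that set of
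nodes to be a bar. The idea of deleting points is Fourman and
Hyland's, whose algebra amounts to the open sets modulo countable
sets, and the variant with null sets is proposed in the questions of
\cite{LD}. Our spaces also owe much to the Kripke models of
\cite{LD}. The isolated points at which a decidable set loses
elements imitate their terminal nodes. What we call the hub isolates
their argument that conflicting decisions would collide at a later
node, and the compactness step in Lemma~\ref{fanc} has a counterpart
in their proof of \FANc. Lemma~\ref{kleene} is Kleene's
diagonalization, with continuous functions in place of computable
ones.

The meta-theory is ZFC. Section~2 sets up the models. Sections 3--6
climb the hierarchy from the bottom, and Section~7 lists some
questions.

\section{Bars in Heyting-Valued Models}

\begin{Def}
An {\bf admissible space} is a topological space $Y$ with a family of
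subsets, called {\bf negligible}, such that
\begin{itemize}
\item every family of open sets has a countable subfamily with the
same union;
\item $\emptyset$ is negligible, $Y$ is not, and the negligible sets
are closed under subsets and countable unions.
\end{itemize}
\end{Def}

``Almost all'' will always mean all outside a negligible set. A
function is {\bf almost continuous on} $W$ if it is defined and
continuous on the subspace $W \setminus N$ for some negligible $N$.
For open $U$ and $V$, write $U \leq V$ if $U \setminus V$ is
negligible, and identify $U$ with $V$ if $U \leq V \leq U$.

\begin{Pro}
Under this identification the open sets form a complete Heyting
algebra $H(Y)$ with $\top \neq \bot$, in which finite meets are
intersections and arbitrary joins are unions.
\end{Pro}
\begin{proof}
Finite intersections are clearly greatest lower bounds. If
$U_i \leq V$ for all $i$, then $\bigcup_i U_i \leq V$, because
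countably many of the $U_i$ have the same union. So unions are least
upper bounds, and the infinite distributive law is inherited from
sets. Finally $Y \not\leq \emptyset$.
\end{proof}

The one result we quote is the basic theorem on Heyting-valued models
(\cite{Gra}; see also \cite[Ch.~8]{Bel}). For any complete Heyting
algebra $H$, the model $V^H$ is sound for intuitionistic logic and
gives each axiom of IZF the value $\top$. Every set $J$ of the ground
model has a canonical name, which we also write $J$, and quantifiers
over it are evaluated as meets and joins over its elements. The
canonical names for $\NN$, $2^*$ and $2^* \times \NN$, with their
usual operations, denote those same structures in the model. For any
family $(h_j)_{j \in J}$ in $H$ there is a name $S$ for a subset of
$J$ with $\ext{j \in S} = h_j$.

For $H = H(Y)$ we let $\ext{\phi}$ stand for an open set representing
the value of $\phi$, and for open $W$ we write $W \Vdash \phi$ if
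$W \leq \ext{\phi}$. By soundness, $\phi$ does not imply $\psi$ over
IZF as soon as $Y \Vdash \phi$ and $Y \not\Vdash \psi$ for some
admissible $Y$.

Let $J$ be $2^*$ or $2^* \times \NN$, and give its power set the
product topology. A name $S$ determines at each point $y$ an ordinary
set
\[ S_y = \{ j \in J \mid y \in \ext{j \in S} \}. \]
As $J$ is countable, a change of representatives affects only a
negligible set of points. Conversely, we can define a name for a
subset of $J$ by prescribing the sets $S_y$, provided each
$\{y \mid j \in S_y\}$ is open. If each is clopen, then $Y$ forces
$S$ to be decidable.

\begin{Lem}\label{dict}
Let $W$ be open, and let $S$ and $A$ be names, forced by $W$ to be
subsets of $J$ and $2^*$ respectively.
\begin{enumerate}
\item[(a)] For $R \subseteq J$ in the ground model,
$W \Vdash R \subseteq S$ iff $R \subseteq S_y$ for almost all
$y \in W$.
\item[(b)] If $W \Vdash$ ``$S$ is decidable,'' then $y \mapsto S_y$
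is almost continuous on $W$.
\item[(c)] $W \Vdash$ ``$A$ is uniform'' iff $A_y$ is uniform for
almost all $y \in W$.
\item[(d)] If $W \Vdash$ ``$A$ is a bar,'' $y \in W$, and $\{y\}$ is
not negligible, then $A_y$ is uniform.
\item[(e)] Suppose that, for every open $U \subseteq W$ and every
$\CS$-valued $f$ almost continuous on $U$, $f(y)$ meets $A_y$ for
almost all $y \in U$. Then $W \Vdash$ ``$A$ is a bar.''
\end{enumerate}
\end{Lem}
\begin{proof}
(a) Since $R$ is countable, both sides say that
$W \leq \ext{j \in S}$ for all $j \in R$.

(b) For each $j$, almost all points of $W$ lie in exactly one of the
open sets $\ext{j \in S}$ and $\ext{j \notin S}$. Once the countably
many exceptional sets are removed from $W$, each
$\{y \mid j \in S_y\}$ is relatively clopen.

(c) Provably in IZF, $A$ is uniform iff for some $n$ every $u$ of
length $n$ has an initial segment in $A$ (pad $u$ with zeros). The
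value of this statement is
\[ \bigcup_n \; \bigcap_{|u| = n} \; \bigcup_{v \sqsubseteq u}
\ext{v \in A} \; = \; \{ y \mid A_y \text{ is uniform} \}. \]

(d) For each $\alpha \in \CS$ of the ground model,
$W \leq \bigcup_n \ext{\overline{\alpha}n \in A}$, so $y$ lies in
this union. Thus $A_y$ is a bar, and by K\"onig's Lemma it is uniform.

(e) Let $a$ be a name and $U = W \cap \ext{a \in \CS}$. As in (b),
almost all $y \in U$ lie, for every $i$, in $\ext{a(i) = j}$ for
exactly one $j \in \{0,1\}$. Calling that value $f(y)(i)$ defines an
almost continuous $f$ on $U$. For $u \in 2^*$, the open set
\[ U \cap \ext{u \in A} \cap \bigcap_{i < |u|} \ext{a(i) = u(i)} \]
forces ``$a$ meets $A$.'' It contains $y$ whenever
$u \sqsubseteq f(y)$ and $u \in A_y$. By hypothesis, then, these sets
cover almost all of $U$, and so $U \Vdash$ ``$a$ meets $A$.''
\end{proof}

If only $\emptyset$ is negligible, (c) and (d) give the
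Fourman--Hyland theorem that topological models satisfy \FANF.

\section{\FAND is not Provable}

Let $Y_0$ be the set of infinite trees, meaning infinite subsets of
$2^*$ closed under initial segments, with the topology inherited from
the power set of $2^*$. Call $E \subseteq Y_0$ {\bf solvable} if there
is a continuous $f : E \to \CS$ such that $f(T)$ is a path through
$T$ for every $T \in E$. The negligible sets are the countable unions
of solvable sets.

\begin{Lem}\label{kleene}
$Y_0$ is admissible.
\end{Lem}
\begin{proof}
The space is second countable, and subsets of solvable sets are
solvable. So we need only show that $Y_0$ is not negligible. Let
$E_i$ be solvable by $f_i$, for $i \in \NN$. We build a tree $T$ level
by level. At stage $n$, with $T \cap 2^{<n}$ already defined, let
\[ P_{i,n} = \{ f_i(T')(i) \mid T' \in E_i \text{ and }
T' \cap 2^{<n} = T \cap 2^{<n} \} \]
for each $i < n$. If $P_{i,n}$ is a singleton $\{j\}$, declare $j$
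\emph{forbidden at $i$} from now on. Then put into $T$ those $u$ of
length $n$ such that, for all $i < n$, $u(i)$ has not been forbidden
at $i$.

Since prohibitions are never lifted, $T$ is a tree. Since $P_{i,n}$
shrinks as $n$ grows, at most one value is ever forbidden at $i$, so
$T$ is infinite. Suppose $T \in E_i$. By continuity,
$P_{i,n} = \{f_i(T)(i)\}$ for some $n > i$. But then
$\overline{f_i(T)}n \notin T$, although $f_i(T)$ is a path through
$T$. Hence $T \notin \bigcup_i E_i$.
\end{proof}

\begin{Thm}
$Y_0 \Vdash \neg$\FAND. In particular, IZF does not prove \FAND.
\end{Thm}
\begin{proof}
Define a name $B$ by $B_T = 2^* \setminus T$. It is decidable, since
$\{T \mid u \notin T\}$ is clopen. If $f$ is a continuous map from a
subset of $Y_0$ to $\CS$, then the set of $T$ for which $f(T)$ fails
to meet $B_T$ is solvable, by $f$ itself. So $B$ is a bar, by
Lemma~\ref{dict}(e). No $B_T$ is uniform, so by Lemma~\ref{dict}(c)
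the value of ``$B$ is uniform'' is $\bot$.
\end{proof}

\section{\FAND does not imply \FANc}

The remaining three spaces are obtained by adding countably many
points to Cantor space, and they carry essentially the same bar. We
deal with their common features first.

\begin{Def}
A {\bf hub space} is a space $Y = \CS \sqcup X$, where $X$ is
countable and has a distinguished element $h$, the {\bf hub}, such that
\begin{itemize}
\item[($*$)] for every open $U$, the set $U \cap \CS$ is open in
Cantor space, and if it is non-empty then $h \in U$.
\end{itemize}
The negligible sets are the countable subsets of $\CS$.
\end{Def}

A hub space is admissible, because Cantor space is second countable
and uncountable, and $X$ is countable. No point of $X$ is negligible.
So whatever holds at almost all points of a set holds at all of its
points in $X$, and $U \leq V$ implies $U \cap X \subseteq V$.

\begin{Lem}\label{hub}
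Let $f$ be almost continuous on an open subset $W$ of a hub space,
with values in a Hausdorff space. Then $f(z) = f(h)$ for almost all
$z \in W \cap \CS$.
\end{Lem}
\begin{proof}
Let $f$ be continuous on $W \setminus N$, with $N$ negligible, and let
$z \in (W \setminus N) \cap \CS$. Then $h$ belongs to $W \setminus N$
and to every neighborhood of $z$. So $f(h)$ belongs to every
neighborhood of $f(z)$.
\end{proof}

For a finite or infinite binary sequence $s$, let
\[ \Off(s) = \{ u \in 2^* \mid u \not\sqsubseteq s \}. \]
This set is closed under extensions, and $\alpha \in \CS$ meets it iff
$\alpha \neq s$. In particular it is a bar when $s$ is finite.

\begin{Lem}\label{bar}
Over a hub space $Y$, let $B$ name a subset of $2^*$ such that $B_x$
is a bar for $x \in X$, and $B_z = \Off(z)$ for $z \in \CS$. Then
$Y \Vdash$ ``$B$ is a bar,'' but $Y \not\Vdash$ ``$B$ is uniform.''
\end{Lem}
\begin{proof}
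Let $f$ be almost continuous on an open set $U$, with values in $\CS$.
For $x \in U \cap X$, $f(x)$ meets the bar $B_x$. Almost all
$z \in U \cap \CS$ satisfy both $f(z) = f(h)$ and $z \neq f(h)$, and
for these $f(z)$ meets $\Off(z)$. So $B$ is a bar by
Lemma~\ref{dict}(e). No $\Off(z)$ is uniform and $\CS$ is not
negligible, so the second claim follows from Lemma~\ref{dict}(c).
\end{proof}

It remains to choose $X$ so that this bar has just the right
complexity. For the present separation, let $Y_1$ be the hub space
with $X = \{h\} \sqcup 2^*$ in which $U$ is open iff it satisfies
($*$) and
\begin{center}
for each $z \in U \cap \CS$, we have $\overline{z}n \in U$ for all
large $n$.
\end{center}
These conditions are preserved by unions and finite intersections,
and every subset of $X$ satisfies them.

\begin{Lem}\label{notc}
$Y_1 \not\Vdash$ \FANc.
\end{Lem}
\begin{proof}
Let $C_h = 2^*$, and $C_y = \Off(y)$ for $y \neq h$. The set
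$O_u = \{y \mid u \in C_y\}$ consists of $h$ and the finite and
infinite sequences not extending $u$, and is open. So this defines a
name $C$, and by Lemma~\ref{bar} it suffices to show that $C$ is
induced by a decidable set.

Let $C'_y = 2^* \setminus \{y\}$ for $y \in 2^*$, and $C'_y = 2^*$
otherwise. Each $\{y \mid w \in C'_y\} = Y_1 \setminus \{w\}$ is
clopen, so $C'$ is decidable. By Lemma~\ref{dict}(a), an open $U$
forces $\forall w \sqsupseteq u \, (w \in C')$ iff $U$ contains no
finite extension of $u$. Such a $U$, being open, contains no infinite
extension of $u$ either, so the condition is equivalent to
$U \subseteq O_u$. Hence
$\ext{\forall w \sqsupseteq u \, (w \in C')} = O_u = \ext{u \in C}$.
\end{proof}

\begin{Lem}\label{fand}
Every hub space forces \FAND.
\end{Lem}
\begin{proof}
Suppose $W \Vdash$ ``$A$ is a decidable bar.'' By Lemma~\ref{dict}(d),
$A_x$ is uniform for all $x \in W \cap X$. If $W$ intersects $\CS$,
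then $h$ is one such $x$, and $A_z = A_h$ for almost all
$z \in W \cap \CS$ by Lemmas \ref{dict}(b) and~\ref{hub}. So
$W \Vdash$ ``$A$ is uniform,'' by Lemma~\ref{dict}(c).
\end{proof}

Lemmas \ref{notc} and \ref{fand} together give:

\begin{Thm}
Over IZF, \FAND does not imply \FANc.
\end{Thm}

\section{\FANc does not imply \FANP}

We now replace each finite sequence $v$ by a column of points
$(v,n)$, converging to every infinite extension of $v$. That is, let
$Y_2$ be the hub space with $X = \{h\} \sqcup (2^* \times \NN)$ in
which $U$ is open iff it satisfies ($*$) and
\begin{center}
for each $z \in U \cap \CS$ and finite $v \sqsubseteq z$, we have
$(v,n) \in U$ for all large $n$.
\end{center}
Again this is a topology in which every subset of $X$ is open.

\begin{Lem}\label{notp}
$Y_2 \not\Vdash$ \FANP, even for bars closed under extensions.
\end{Lem}
\begin{proof}
Let $B_h = 2^*$, $B_{(v,n)} = \Off(v)$, and $B_z = \Off(z)$ for
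$z \in \CS$. The set $O_u = \{y \mid u \in B_y\}$ is open, since if
$z$ does not extend $u$ then no initial segment of $z$ does. So this
defines a name $B$. It is closed under extensions, as
$O_u \subseteq O_w$ for $u \sqsubseteq w$. By Lemma~\ref{bar} it
suffices to show that $B$ is $\Pi^0_1$.

Define a name $S$ for a subset of $2^* \times \NN$ by
\[ \ext{(u,n) \in S} = Y_2 \setminus \{ (v,n) \mid v \sqsupseteq u \}. \]
The set removed here lies in $X$, so is open. It omits $h$ and has at
most one point in each column, so it is also closed. Hence $S$ is
decidable. An open $U$ forces $\forall n \, (u,n) \in S$ iff it
contains no point $(v,n)$ with $v \sqsupseteq u$. Such a $U$, being
open, contains no infinite extension of $u$ either, so the condition
is equivalent to $U \subseteq O_u$. Hence
$\ext{\forall n \, (u,n) \in S} = O_u = \ext{u \in B}$.
\end{proof}

\begin{Lem}\label{fanc}
$Y_2 \Vdash$ \FANc.
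\end{Lem}
\begin{proof}
Suppose $W \Vdash$ ``$C$ is a bar, induced by the decidable set
$C'$.'' For $u \sqsubseteq w$ we have
$W \cap \ext{u \in C} \leq \ext{w \in C'}$. Therefore
\begin{equation}\label{up}
\text{if $x \in W \cap X$ and $u \in C_x$, then $C'_x$ contains every
extension of $u$.}
\end{equation}
Let $Z = W \cap \CS$. By Lemma~\ref{dict}(c) and (d), it is enough to
show that $C_z$ is uniform for almost all $z \in Z$. We may assume
$Z \neq \emptyset$. Then $h \in W$, so $C_h$ is uniform, and by
(\ref{up}) there is a $k$ with $2^{\geq k} \subseteq C'_h$. By Lemmas
\ref{dict}(b) and~\ref{hub}, $2^{\geq k} \subseteq C'_z$ for almost
all $z \in Z$. We claim that
\[ G = Z \cup \{ x \in W \cap X \mid 2^{\geq k} \subseteq C'_x \} \]
is open. This will finish the proof: by Lemma~\ref{dict}(a), $G$ then
forces $2^{\geq k} \subseteq C'$, hence also $2^{\geq k} \subseteq C$,
and so $2^{\geq k} \subseteq C_z$ for almost all $z \in Z$.

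Certainly $G$ satisfies ($*$). Let $v$ be a finite initial segment of
a point of $Z$. We must show that $(v,n) \in G$ for all large $n$.
As $Z$ is open in Cantor space, uncountably many of its points extend
$v$, and an open set containing any one of them contains a tail of the
column of $v$. Therefore
\begin{equation}\label{tail}
\begin{array}{l}
\text{if a family of open sets covers almost all of $Z$, then}\\
\text{one of its members contains $(v,n)$ for all large $n$.}
\end{array}
\end{equation}
In particular $(v,n) \in W$ for all large $n$. Suppose that
$(v,n) \in W \setminus G$ for infinitely many $n$, and for these $n$
choose $w_n \in 2^{\geq k} \setminus C'_{(v,n)}$. Applying
(\ref{tail}) to the single set $\ext{w \in C'}$ shows that no
$w \in 2^{\geq k}$ is chosen infinitely often. So by K\"onig's Lemma
there is an $\alpha \in \CS$, each initial segment of which is
extended by infinitely many $w_n$. Since $W$ forces $C$ to be a bar,
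the sets $\ext{\overline{\alpha}m \in C}$ cover almost all of $Z$. By
(\ref{tail}) there is an $m$ such that
$\overline{\alpha}m \in C_{(v,n)}$ for all large $n$. For some such
$n$ we have $w_n \sqsupseteq \overline{\alpha}m$, and then
$w_n \in C'_{(v,n)}$ by (\ref{up}), a contradiction.
\end{proof}

Lemmas \ref{notp} and \ref{fanc} together give:

\begin{Thm}
Over IZF, \FANc does not imply \FANP, nor even its restriction to
bars closed under extensions.
\end{Thm}

\section{\FANP does not imply \FANF}

Here the hub alone is enough. Let $Y_3 = \CS \sqcup \{h\}$, with $U$
open iff it satisfies ($*$).

\begin{Lem}\label{fanp}
$Y_3 \Vdash$ \FANP.
\end{Lem}
\begin{proof}
Suppose $W \Vdash$ ``$S$ is decidable and
$A = \{u \mid \forall n \, (u,n) \in S\}$ is a bar,'' with
$W \neq \emptyset$. Then $h \in W$, and $A_h$ is uniform by
Lemma~\ref{dict}(d). By Lemmas \ref{dict}(b) and~\ref{hub},
$S_y = S_h$ for almost all $y \in W$. Let $u \in A_h$. Since
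$W \cap \ext{u \in A} \leq \ext{(u,n) \in S}$ for each $n$, we have
$\{u\} \times \NN \subseteq S_h$. By Lemma~\ref{dict}(a),
$W \Vdash \{u\} \times \NN \subseteq S$; that is, $W \Vdash u \in A$.
Hence $A_y \supseteq A_h$ for almost all $y \in W$, and
$W \Vdash$ ``$A$ is uniform'' by Lemma~\ref{dict}(c).
\end{proof}

\begin{Lem}\label{notf}
$Y_3 \not\Vdash$ \FANF.
\end{Lem}
\begin{proof}
Let $B_h = 2^*$, and $B_z = \Off(z)$ for $z \in \CS$. Each
$\{y \mid u \in B_y\}$ satisfies ($*$), so this defines a name, and
Lemma~\ref{bar} applies to it.
\end{proof}

Lemmas \ref{fanp} and \ref{notf} give the last of the four
separations.

\begin{Thm}
Over IZF, \FANP does not imply \FANF.
\end{Thm}

\section{Questions}

\begin{itemize}
\item Over $Y_0$ the principle being separated is actually false.
Over the other three spaces it merely fails to be true, as in the
Kripke models of \cite{LD}, because the dense open set $X$ forces
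\FANF. Can all three be modified, at little cost, so as to force the
negations?

\item We have not considered choice principles, which are also asked
about in \cite{LD}. Which of the separations can be obtained over an
admissible space forcing Dependent Choice?

\item Kawai \cite{Kaw} records the question whether \FANP follows
from its restriction to bars closed under extensions. Neither holds
over $Y_2$, and both hold over $Y_3$. Does some admissible space
distinguish them?
\end{itemize}

\end{document}
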